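\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\shC}{\mathcal{C}}
\newcommand{\shL}{\mathcal{L}}
\newcommand{\shM}{\mathcal{M}}
\newcommand{\shT}{\mathcal{T}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\edim}{\operatorname{edim}}
\newcommand{\pdeg}{\operatorname{pdeg}}
\newcommand{\ks}{\operatorname{ks}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\perf}{{\operatorname{perf}}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}

\begin{document}

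\title[Fibrations with nonreduced geometric fibers]
{Optimal bounds for fibrations with nonreduced geometric fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{14A15, 14D06, 14G17}

\begin{abstract}
By a theorem of Schr\"oer, the generic embedding dimension $e$ of a nonreduced
geometric generic fiber is smaller than the dimension of the base $B$.
We show that $e<\dim(B)-i$ if the differential $i$-forms on the generic fiber
come from the base. This is sharp, and the case $i=0$ is Schr\"oer's theorem.
The same method bounds the multiplicity of the fiber.
We then determine, for each geometric generic fiber, the exact
minimal dimension of a base over which it occurs with normal or with smooth total space.
\end{abstract}

\maketitle
\tableofcontents
\renewcommand{\labelenumi}{(\roman{enumi})}

\section*{Introduction}

This paper deals with the following question in characteristic $p>0$:
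\emph{how large must the base of a fibration be for a given scheme to appear as its geometric generic fiber?}

Fix an algebraically closed field $k$ of characteristic $p$. A \emph{fibration} is a proper morphism
$f:X\ra B$ of normal $k$-varieties with $\O_B=f_*(\O_X)$.
Write $Y$ for the geometric generic fiber and $n$ for its dimension. Let $e$ be the embedding dimension
and $\mu$ the length of the local ring of $Y$ at a generic point.
Extending a result of MacLane \cite{MacLane} for one-dimensional bases, Schr\"oer proved that
$$
e<\dim(B)
$$
whenever $Y$ is nonreduced (\cite{Schroeer 2010}, Theorem 2.3).

For smooth $X$, Maddock \cite{Maddock} then showed that the embedding codimension of $Y$ is at most $\dim(B)$ at every point.
Fanelli and Schr\"oer treated nonnormal schemes over fields with degree of imperfection one (\cite{Fanelli; Schroeer}, Theorem 1.4), and
Tanaka \cite{Tanaka} compared $e$ with other measures of nonreducedness.
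Ji and Waldron \cite{Ji; Waldron} related nonreducedness to the movable part in the canonical bundle formula of
Patakfalvi and Waldron \cite{Patakfalvi; Waldron}.
For $p\leq 3$, Schr\"oer's bound is attained already by genus one curves \cite{Schroeer 2022}.
A better bound must therefore use more information than $\dim(B)$.

The condition $\O_B=f_*(\O_X)$ says that all forms of degree zero come from the base.
Our first result extends the bound to forms of arbitrary degree, and makes it quantitative.
Write $\Omega_X^{[i]}$ for the bidual of $\Omega^i_{X/k}$.

\begin{thmA}
Let $f:X\ra B$ be a proper surjection of normal $k$-varieties whose geometric generic fiber is nonreduced, and set $b=\dim(B)$.
\begin{enumerate}
\item If $\Omega^i_B\ra f_*\Omega_X^{[i]}$ is generically surjective for some $0\leq i\leq b$, then $e<b-i$.
\item In any case, $f_*\Omega_X^{[i]}$ has rank at least $p^e$ for $b-e\leq i\leq b$, and rank at least $\mu$ for $i=b$.
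\end{enumerate}
\end{thmA}

Part (i) is sharp: in each characteristic, every triple $(i,e,b)$ with $0<e<b-i$ is realized by a fibration with smooth total space
(Theorem \ref{sharpness}). Part (ii) controls the multiplicity $\mu$, which admits no bound in terms of $b$ alone.

Our second result gives the optimal bound for each individual fiber.
Let $\shT^1_Y$ be the sheaf of first order deformations of $Y$. For $0\leq c\leq n$, let $\delta_c(Y)$ be the
least number of sections that generate $\shT^1_Y$ on some open set containing all points of codimension $\leq c$.
This number depends only on $Y$. Recall that $(R_c)$ means regularity in codimension $\leq c$.

\begin{thmB}
Let $f:X\ra B$ be a fibration such that $X$ satisfies $(R_c)$, where $1\leq c\leq n$. Then
$$
\dim(B)\geq\delta_c(Y).
$$
Moreover, the same scheme $Y$ is the geometric generic fiber of a fibration $X'\ra B'$, over an algebraically closed extension of $k$,
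such that $X'$ satisfies $(R_c)$ and $\dim(B')=\delta_c(Y)$. For $c=n$ one can take $X'$ smooth.
\end{thmB}

The numbers $\delta_c(Y)$ can be computed. For nonreduced $Y$ we find
$\delta_1(Y)=\max(e+1,e')$, where $e'$ is the largest embedding codimension at a point of codimension one.
So for normal total spaces, Schr\"oer's bound and Maddock's bound in codimension one are the only obstructions to shrinking the base.
For smooth total spaces there is a further, global obstruction: $\delta_n(Y)-1$ is the Iitaka dimension of the tautological sheaf on $\PP(\shT^1_Y)$.
For instance, if $X$ is smooth and $Y$ is a nonreduced complete intersection in projective space, then $e\leq\dim(B)-n$.
Theorem B does not decide which schemes occur over some base at all; see \cite{Schroeer 2008} for local obstructions.

As in \cite{Schroeer 2010}, we prove both theorems over more general ground fields $K$, with $\dim(B)$ replaced by the
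\emph{degree of imperfection} $\pdeg(K)$, the cardinality of a $p$-basis of $K$.
Theorem A comes from a dimension count for the Cartier operator.
For Theorem B, we adjoin all $p$-power roots of as many general elements of $K$ as possible.
Properness of $Y$ shows that the derivations of $K$ generate $\shT^1_Y$ as efficiently as arbitrary sections do.

Finally, we turn to generic fibers of Picard number one, which arise from Mori fiber spaces.

\begin{thmC}
Let $f:X\ra B$ be a projective fibration whose generic fiber has Picard number one and is geometrically nonreduced.
If $X$ is smooth and lifts to $W_2(k)$, then $e\leq \dim(B)-\min(n,p)$.
\end{thmC}

Without the lifting this fails in every characteristic, even for Mori fiber spaces (Proposition \ref{flags}).
We do not know whether $\min(n,p)$ can be replaced by $n$.

\section{Invariants at the generic point}
\label{generic point}

In this section and the next, $K$ is a field of characteristic $p$ with $r=\pdeg(K)$ finite, and
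$X$ is an integral normal proper $K$-scheme of dimension $n$, with function field $F$.
We do not assume $K=H^0(X,\O_X)$.
Differentials are taken over $\FF_p$ unless another base is indicated. Thus $\dim\Omega^1_K=r$ and $\dim\Omega^1_F=r+n$.

Let $e$ and $\mu$ be the embedding dimension and the length of the local Artin ring $F\otimes_KK^\perf$.
Since $K^\perf\subset\bar K$ is separable, these are also the invariants of $X\otimes_K\bar K$ at each generic point.
The scheme $X$ is geometrically reduced if and only if $e=0$.

Consider the subfields $F_m=K(F^{p^m})$, so that $F_0=F$ and $F_m=K(F_{m-1}^p)$. For $m\geq 1$ define integers $j_m$ and $e_m$ by
$$
[F_m:F_{m-1}^p]=p^{j_m},\qquad e_m=r-j_m.
$$
Equivalently, $j_m$ is the dimension of the span of the $dt$, $t\in K$, inside $\Omega^1_{F_{m-1}}$.
The following facts are essentially known, compare \cite{Schroeer 2010} and \cite{Tanaka}.

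\begin{lemma}
\label{invariants}
We have $e=e_1\geq e_2\geq\ldots\geq 0$ and $\mu=p^{e_1+e_2+\ldots}$. In particular, $e_m=0$ for large $m$.
\end{lemma}

\begin{proof}
Differentials of elements of $K$ that are linearly independent in $\Omega^1_{F_{m-1}}$ are also independent in $\Omega^1_{F_m}$,
because $F_m\subset F_{m-1}$. Hence $j_m\leq j_{m+1}\leq r$.
By \cite{Schroeer 2010}, Proposition 2.1, we have $e=\dim\Omega^1_{F/K}-n$, and this equals $(r+n-j_1)-n=e_1$.

Set $q=p^m$. The local ring $F\otimes_KK^{1/q}$ has dimension $q^r$ over $F$. The degree of its residue field over $F$ is
$[F_m:F^q]$, which is $p^{j_1+\ldots+j_m}$ by induction on $m$. So its length is $p^{e_1+\ldots+e_m}$.
For large $m$, its maximal ideal generates the maximal ideal of the flat extension $F\otimes_KK^\perf$, and then the two rings have the same length.
\end{proof}

Let $X_m$ be the scheme with the same underlying space as $X$ and structure sheaf $\O_X\cap F_m$.
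It is the normalization of $X$ in the field extension $F\ra F_m$, $a\mapsto a^{p^m}$.
The Frobenius maps of $X$ and $K$ are finite, so $X_m$ is again an integral normal proper $K$-scheme.
Clearly $(X_{m-1})_1=X_m$.

\begin{lemma}
\label{generators}
Let $R$ be the local ring of $X$ at a point of codimension one, and let $F^p\subset E\subset F$ be a field with $[E:F^p]=p^j$.
Then the $R^p$-algebra $S=R\cap E$ is generated by $j$ elements.
\end{lemma}

\begin{proof}
Since $R$ is finite over $R^p$, the extension of discrete valuation rings $R^p\subset S$ is finite of degree $p^j$.
We have $S^p\subset R^p$, so the ramification index is $1$ or $p$, and the residue extension has height at most one.
The degree of the residue extension is $p^j$ or $p^{j-1}$, respectively. Lift a $p$-basis of it to $S$, and add a uniformizer in the ramified case.
These $j$ elements generate $S$ modulo the maximal ideal of $R^p$, so they generate $S$ by Nakayama's Lemma.
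\end{proof}

Taking $E=F$, we see that $R$ has a $p$-basis $z_1,\ldots,z_{r+n}$. Hence $\Omega^i_R$ is a free $R$-submodule of $\Omega^i_F$. Set
$$
\Omega^{[i]}(X)=\{\omega\in\Omega^i_F\mid \omega\in\Omega^i_{\O_{X,x}}\text{ for all $x\in X$ of codimension one}\}.
$$
This is the space of global sections of the bidual of the coherent sheaf $\Omega^i_X$. Its dimension $h^{[i]}(X)$ over $K$ is therefore finite.
It receives a canonical map from $\Omega^i_K$.

We shall use the \emph{Cartier operator} $C$, which is defined on the closed forms in $\Omega^i_F$ (see \cite{Katz}, Section 7).
It is additive, kills exact forms, fixes products of logarithmic differentials, and satisfies $C(a^p\omega)=aC(\omega)$.
It sends closed forms in $\Omega^i_R$ into $\Omega^i_R$. Indeed, such a form is the sum of an exact form and of forms
$a^p\bigwedge_{\nu\in I}z_\nu^{p-1}dz_\nu$ with $a\in R$, and the latter are sent to $a\bigwedge_{\nu\in I}dz_\nu$.

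\section{Differential forms}
\label{forms}

Keep the notation of the previous section, and consider the $K$-vector space
$$
D^i(X)=\{\omega\in\Omega^{[i]}(X)\mid dt\wedge\omega=0\text{ for all }t\in K\}.
$$
We shall produce elements of $D^i(X)$ from forms on $X_1$. The maps that do this are variants of the
trace for inseparable extensions, which goes back to Tate \cite{Tate}.

Write $E=F_1$ and $j=j_1=r-e$. Choose $t_1,\ldots,t_j\in K$ forming a $p$-basis for $E$ over $F^p$, and put
$$
\theta=\frac{dt_1}{t_1}\wedge\ldots\wedge\frac{dt_j}{t_j}.
$$
We regard $\theta$ as a nonzero form over $E$ as well as over $F$; for $j=0$ it is $1$.
The homomorphism $\varphi:F\ra E$, $a\mapsto a^p$, induces a map $\varphi_*:\Omega^\bullet_F\ra\Omega^\bullet_E$.
As an $F$-algebra via $\varphi$ we have $E=F[T_1,\ldots,T_j]/(T_\nu^p-t_\nu)$, where $T_\nu$ corresponds to $t_\nu\in E$. Consequently
$$
\Omega^1_E=(E\otimes_{\varphi,F}Q)\oplus\bigoplus_{\nu=1}^jE\,dt_\nu,
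\qquad\text{where}\quad Q=\Omega^1_F/\langle dt_1,\ldots,dt_j\rangle.
$$
For $i\geq j$, let $N^i\subset\Omega^i_E$ be the $E$-span of the products $\xi\wedge\varphi_*\eta$ with $\deg(\eta)>i-j$.
Taking exterior powers in the above decomposition, we see that each $\omega\in\Omega^i_E$ satisfies
\begin{equation}
\label{expansion}
\omega\equiv\sum_\alpha t^\alpha\,\theta\wedge\varphi_*\eta_\alpha\mod N^i
\end{equation}
for unique $\eta_\alpha\in\Lambda^{i-j}Q$, where $\alpha$ runs through $\{0,\ldots,p-1\}^j$.
We also see that $N^i$ contains no nonzero form divisible by $\theta$.

\begin{proposition}
\label{trace}
Let $i\geq j$, and let $V$ be the image of $\Omega^{[i]}(X_1)$ in $\Omega^i_E/N^i$. Then
$\dim_KD^i(X)\geq p^e\dim_KV$.
\end{proposition}

\begin{proof}
In the notation of (\ref{expansion}), define $\tau_\alpha(\omega)=\theta\wedge\eta_\alpha\in\Omega^i_F$.
Wedging with $\theta$ gives a well-defined injection $\Lambda^{i-j}Q\ra\Omega^i_F$, so the common kernel of the additive maps $\tau_\alpha$ is $N^i$.
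We have $\tau_\alpha(a^p\omega)=a\tau_\alpha(\omega)$ for $a\in F$.
For $t\in K$, the form $dt\in\Omega^1_F$ lies in the span of $dt_1,\ldots,dt_j$, and hence annihilates $\tau_\alpha(\omega)$.

We claim that
\begin{equation}
\label{cartier formula}
\tau_\alpha(\xi\wedge\varphi_*\eta)=C(t^{-\alpha}\bar\xi)\wedge\eta
\qquad\text{for }\xi\in\Omega^j_E\text{ and }\eta\in\Omega^{i-j}_F,
\end{equation}
where $\bar\xi\in\Omega^j_F$ is the image of $\xi$ under the inclusion $E\subset F$.
To see this, write $\xi=\sum_\beta g_\beta^pt^\beta\theta+\xi'$ with $g_\beta\in F$ and $\xi'\in N^j$.
Then $\xi'\wedge\varphi_*\eta\in N^i$, so the left side is $g_\alpha\theta\wedge\eta$.
The form $\xi'$ maps to zero in $\Omega^j_F$, because $d(a^p)=0$ in $\Omega^1_F$.
Thus $t^{-\alpha}\bar\xi=\sum_\beta g_\beta^pt^{\beta-\alpha}\theta$.
This form is closed, and $t^{\beta-\alpha}\theta$ is exact for $\beta\neq\alpha$. So $C(t^{-\alpha}\bar\xi)=g_\alpha\theta$, which proves (\ref{cartier formula}).

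Now let $R$ be the local ring of $X$ at a point of codimension one, and $S=R\cap E$ the corresponding local ring of $X_1$.
Lemma \ref{generators} gives $S=\varphi(R)[z_1,\ldots,z_j]$. Hence $\Omega^i_S$ is additively generated by the forms
$g\,dz_I\wedge\varphi_*\eta$ with $g\in S$, $I\subset\{1,\ldots,j\}$ and $\eta\in\Omega_R^{i-|I|}$.
If $|I|<j$, such a form lies in $N^i$. If $|I|=j$, then $\tau_\alpha$ sends it to
$C(t^{-\alpha}g\,dz_I)\wedge\eta$. This lies in $\Omega^i_R$, because the $t_\nu$ are units in $R$.
It follows that $\tau_\alpha$ maps $\Omega^{[i]}(X_1)$ into $D^i(X)$.

Together, the $\tau_\alpha$ give an injection $V\ra D^i(X)^{\oplus p^j}$ that is linear with respect to the
isomorphism $K^p\ra K$, $a^p\mapsto a$. Therefore
$$
p^r\dim_KV=\dim_{K^p}V\leq p^j\dim_KD^i(X).
$$
The assertion follows, since $r-j=e$.
\end{proof}

Applying this along the chain of schemes $X_m$, we obtain our first main result.

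\begin{theorem}
\label{many forms}
Let $X$ be an integral normal proper scheme over a field $K$ with finite degree of imperfection $r$.
\begin{enumerate}
\item Let $w$ be the rank of the $K$-linear map $\Omega_K^{r-e}\ra\Omega^{[r-e]}(X)$. Then $w\geq 1$ and $\dim_KD^{r-e}(X)\geq p^ew$.
\item For $r-e\leq i\leq r$ we have
$$
h^{[i]}(X)\geq\dim_KD^i(X)\geq\prod_{m:\ e_m\geq r-i}p^{e_m}\geq p^e.
$$
In particular, $\mu\leq h^{[r]}(X)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) We have $w\geq 1$ because $\theta\neq 0$. The map $\Omega^j_K\ra\Omega^j_F$ factors over
$\Omega^{[j]}(X_1)\ra\Omega^j_E/N^j$. So for $i=j$, the space $V$ in Proposition \ref{trace} has dimension at least $w$.

(ii) If $i<r$, let $m\geq 1$ be the last index with $j_m\leq i$. If $i=r$, take any $m\geq 1$ with $e_m=0$.
In both cases $j_m\leq i\leq j_{m+1}$, and the product in the assertion is $p^{e_1+\ldots+e_m}$.
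Choose $t_1,\ldots,t_r\in K$ successively so that, for each $l\geq 1$, the differentials $dt_1,\ldots,dt_{j_l}$ are linearly independent in $\Omega^1_{F_{l-1}}$.
Then $t_1,\ldots,t_{j_l}$ is a $p$-basis for $F_l$ over $F_{l-1}^p$. Let $\theta_l$ be the product of its logarithmic differentials.
For $1\leq l\leq m$, Proposition \ref{trace} applied to $X_{l-1}$ shows that
\begin{equation}
\label{step}
\dim_KD^i(X_{l-1})\geq p^{e_l}\dim_KW
\end{equation}
for every subspace $W\subset\Omega^{[i]}(X_l)$ consisting of forms divisible by $\theta_l$.

For $l=m$ we take for $W$ the line spanned by $dt_1\wedge\ldots\wedge dt_i$. This form is nonzero in $\Omega^i_{F_m}$ because $i\leq j_{m+1}$,
and divisible by $\theta_m$ because $i\geq j_m$.
For $l<m$ we take $W=D^i(X_l)$. Its members are annihilated by the linearly independent forms
$dt_1,\ldots,dt_{j_l}\in\Omega^1_{F_l}$, and hence are divisible by $\theta_l$.
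Combining the $m$ inequalities (\ref{step}) gives the estimate.
The statement on $\mu$ follows from Lemma \ref{invariants}.
\end{proof}

\begin{corollary}
\label{degree i bound}
Suppose that $X$ is geometrically nonreduced, and that $\Omega^i_K\ra\Omega^{[i]}(X)$ is surjective for some $0\leq i\leq r$. Then $e<r-i$.
\end{corollary}

\begin{proof}
For $i=r-e$, the map is not surjective by part (i) of the theorem, since $e>0$.
For $r-e<i\leq r$ the map is zero, whereas its target is nonzero by part (ii).
\end{proof}

For $i=0$ the hypothesis reads $K=H^0(X,\O_X)$, and we recover \cite{Schroeer 2010}, Theorem 2.3.
Theorem A follows by applying Theorem \ref{many forms} and Corollary \ref{degree i bound} to the generic fiber $X_\eta$.
Indeed, $\pdeg k(B)=\dim(B)$, and $\Omega^{[i]}(X_\eta)$ is the generic stalk of $f_*\Omega_X^{[i]}$.

\section{The minimal degree of imperfection}
\label{minimal degree}

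Now let $K$ be any field of characteristic $p$, and $X$ a $K$-scheme of finite type. The \emph{embedding codimension} at $x\in X$ is
$$
\epsilon(x)=\edim(\O_{X,x})-\dim(\O_{X,x}).
$$
Let $\shT^1_X$ be the coherent sheaf $T^1(X/K,\O_X)$ of Lichtenbaum and Schlessinger \cite{Lichtenbaum; Schlessinger}.
On an affine open set $\Spec(A)$, with $A=P/I$ and $P=K[x_1,\ldots,x_N]$, it is given by the cokernel of
$$
\Der_K(P,A)\lra\Hom_A(I/I^2,A).
$$
Its formation commutes with extensions of the ground field.
The connecting map for $\FF_p\ra K\ra\O_X$ yields the $K$-linear \emph{Kodaira--Spencer map}
$$
\ks:\Der(K)\lra H^0(X,\shT^1_X).
$$
Locally, $\ks(D)$ is the class of the map $I/I^2\ra A$ that applies $D$ to the coefficients of a polynomial.
Let $(t_\lambda)$ be a $p$-basis of $K$, with dual derivations $\partial_\lambda$.
Finitely many coefficients suffice to write down local equations for $X$. So almost all $\ks(\partial_\lambda)$ vanish, and these sections span the image of $\ks$.
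The next lemma is a form of Zariski's mixed Jacobian criterion \cite{Zariski}.

\begin{lemma}
\label{jacobian}
Suppose $X$ is a local complete intersection at $x$. Then the fiber at $x$ of the cokernel of
$\Der(K)\otimes_K\O_X\ra\shT^1_X$ has dimension $\epsilon(x)$.
\end{lemma}

\begin{proof}
Let $\mathfrak p\subset P$ correspond to $x$, and let $f_1,\ldots,f_l\in I$ be a regular sequence in $P_{\mathfrak p}$ generating $I_{\mathfrak p}$.
Then $l-\epsilon(x)$ is the dimension of the span of the $f_\nu$ in the cotangent space of $P_{\mathfrak p}$.
As $\kappa(x)$ is separable over $\FF_p$, this cotangent space injects into $\Omega^1_P\otimes\kappa(x)$ (\cite{Matsumura}, Theorem 25.2).
The latter has the basis $dx_a$, $dt_\lambda$. So $l-\epsilon(x)$ is the rank at $x$ of the matrix
$(\partial f_\nu/\partial x_a,\ \partial_\lambda f_\nu)$. This matrix has $l$ rows and presents the cokernel in question.
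\end{proof}

Let $Y$ be a proper scheme of pure dimension $n$ over an algebraically closed field $L$, and let $0\leq c\leq n$.
Call an open set $V\subset Y$ \emph{$c$-large} if it contains all points of codimension $\leq c$.
This means $\dim(Y\smallsetminus V)<n-c$, where the empty set has dimension $-1$. We define
$$
\delta_c(Y)=\inf\{s\mid\text{there is a surjection $\O_V^{\oplus s}\ra\shT^1_Y|_V$ for some $c$-large $V$}\}.
$$

\begin{theorem}
\label{optimal}
Let $X$ be a proper $K$-scheme of pure dimension $n$ satisfying $(R_c)$, and set $Y=X\otimes_KL$ for an algebraically closed extension $K\subset L$.
\begin{enumerate}
\item The number $\delta_c(Y)$ is finite, and $\delta_c(Y)\leq\pdeg(K)$.
\item For each integer $s$ with $\delta_c(Y)\leq s\leq\pdeg(K)$, there is a purely inseparable extension $K\subset K'$ with $\pdeg(K')=s$
such that $X\otimes_KK'$ satisfies $(R_c)$.
\end{enumerate}
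\end{theorem}

The sections in the definition of $\delta_c(Y)$ need not come from derivations of $K$.
The following lemma removes this difficulty. It is the place where properness enters.

\begin{lemma}
\label{general sections}
Let $\shT$ be a coherent sheaf on a $c$-large open set $V\subset Y$, generated by sections $w_1,\ldots,w_m$.
Suppose that on some $c$-large open subset, $\shT$ is generated by $s$ sections.
Then $s$ general $L$-linear combinations of the $w_\nu$ generate $\shT$ on a $c$-large open subset.
\end{lemma}

\begin{proof}
We may assume that $s\geq 1$ and, after shrinking $V$, that both families of sections generate $\shT$ on $V$.
Let $\pi:\PP(\shT)\ra V$ be the scheme of invertible quotients. The two families generate $\O(1)$ and define morphisms
$$
\phi:\PP(\shT)\lra\PP^{m-1}\quad\text{and}\quad\psi:\PP(\shT)\lra\PP^{s-1}.
$$
The map $(\pi,\psi)$ is a closed embedding into $V\times\PP^{s-1}$.
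Given $s$ linear combinations of the $w_\nu$, let $\Lambda\subset\PP^{m-1}$ be the zero set of the corresponding linear forms.
The set where they fail to generate $\shT$ is $\pi(\phi^{-1}\Lambda)$.
So it suffices to show
\begin{equation}
\label{small}
\dim(\Pi\cap\phi^{-1}\Lambda)<n-c
\end{equation}
for each irreducible component $\Pi$ of $\PP(\shT)$ and general $\Lambda$.
If $\dim(\Pi)<n-c+s$, this holds because each general hyperplane lowers the dimension.

Suppose now that $\dim(\Pi)\geq n-c+s$. Let $Z$ be a reduced irreducible component of a closed fiber of $\psi|_\Pi$.
Then $\dim(Z)\geq n-c+1$, and $\pi$ identifies $Z$ with a closed subvariety of $V$.
Its closure $\bar Z\subset Y$ is proper, and $\bar Z\smallsetminus Z$ lies in $Y\smallsetminus V$, so it has codimension at least two in $\bar Z$.
Passing to the normalization of $\bar Z$, we get $H^0(Z,\O_Z)=L$.
The sheaf $\O(1)$ is trivial on $Z$, because $\psi$ is constant there. Hence $\phi$ is constant on $Z$ as well.
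Thus the image of $\Pi$ in $\PP^{s-1}\times\PP^{m-1}$ has finite fibers over $\PP^{s-1}$, and $\dim\phi(\Pi)\leq s-1$.
A general $\Lambda$ is then disjoint from $\phi(\Pi)$, and (\ref{small}) holds again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal}]
The regular locus $U\subset X$ is a local complete intersection, and $U\otimes_KL$ is $c$-large.
By Lemma \ref{jacobian}, the finitely many nonzero sections $\ks(\partial_\lambda)$ generate $\shT^1_X$ on $U$. This gives (i).

In (ii) we may assume that $K$ is imperfect, so $K^p$ is infinite.
Choose $m\geq s$ members $t_1,\ldots,t_m$ of the $p$-basis, including all those with $\ks(\partial_\lambda)\neq 0$.
The matrices with entries in $K^p$ are dense in the space of $m\times m$-matrices over $L$.
By Lemma \ref{general sections}, there is an invertible matrix $(a_{\nu\lambda})$ over $K^p$ such that the derivations
$D_\nu=\sum_\lambda a_{\nu\lambda}\partial_\lambda$ have the following property:
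$\ks(D_1),\ldots,\ks(D_s)$ generate $\shT^1_X$ on an open set $U'\subset U$ containing all points of codimension $\leq c$.

Derivations are $K^p$-linear. So there are $K^p$-linear combinations $u_1,\ldots,u_m$ of $t_1,\ldots,t_m$ that are dual to $D_1,\ldots,D_m$.
Putting $u_\lambda=t_\lambda$ for the remaining indices, we get a new $p$-basis $(u_\lambda)$ of $K$. Set
$$
K'=K\bigl(u_\lambda^{1/p^\infty}\mid\lambda\notin\{1,\ldots,s\}\bigr).
$$
By $p$-independence, $K'$ is the union of the fields $K[T_\lambda]/(T_\lambda^{p^l}-u_\lambda)$, $l\geq 0$, with $\lambda\notin\{1,\ldots,s\}$.
The derivations $D_1,\ldots,D_s$ kill these $u_\lambda$, so they extend to derivations $D'_\nu$ of $K'$ that kill all the adjoined roots.
Hence $u_1,\ldots,u_s$ are $p$-independent in $K'$. They also generate $K'$ over $K'^p$, so $\pdeg(K')=s$.

The section $\ks(D'_\nu)$ is the pullback of $\ks(D_\nu)$. So on the local complete intersection $U'\otimes_KK'$,
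the sheaf $\shT^1$ is generated by the image of $\Der(K')$. By Lemma \ref{jacobian}, the scheme $U'\otimes_KK'$ is regular.
\end{proof}

It follows that $\delta_c(Y)$ does not depend on the choice of $L$. For function fields we get:

\begin{corollary}
\label{function fields}
In the situation of Theorem \ref{optimal}, suppose that $K$ is finitely generated over an algebraically closed field $k$, and let $\delta_c(Y)\leq s\leq\pdeg(K)$.
Then there is an algebraic extension $K\subset K''$ such that $X\otimes_KK''$ satisfies $(R_c)$, and
$K''$ is finitely generated of transcendence degree $s$ over an algebraically closed field $k'\supset k$.
\end{corollary}

\begin{proof}
The $p$-basis $u_1,\ldots,u_r$ from the preceding proof is a transcendence basis for $K$ over $k$.
Let $k'\subset\bar K$ be the algebraic closure of $k(u_{s+1},\ldots,u_r)$, and let $K''$ be the compositum of $K$ and $k'$.
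It is finitely generated of transcendence degree $s$ over $k'$.
The field $K'$ is the compositum of $K$ and the perfect closure of $k(u_{s+1},\ldots,u_r)$.
So the extension $K'\subset K''$ is separable algebraic, and preserves $(R_c)$.
\end{proof}

\begin{proof}[Proof of Theorem B]
The inequality is Theorem \ref{optimal} (i) for the generic fiber $X_\eta$.
For the converse, apply Corollary \ref{function fields} with $s=\delta_c(Y)$. Ground field extensions preserve Serre's condition $(S_2)$, and $c\geq 1$.
So $X_\eta\otimes_KK''$ is normal, and its ring of global functions is $K''$.
Spread it out to a proper morphism $X'\ra B'$ of $k'$-varieties with $k'(B')=K''$.
After shrinking $B'$, both varieties are normal, and each component of the singular locus of $X'$ dominates $B'$.
Then $X'\ra B'$ is a fibration and $X'$ satisfies $(R_c)$. For $c=n$ the singular locus is empty.
As $K\subset K''$ is algebraic, the geometric generic fiber is still $Y$.
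\end{proof}

\section{Normal schemes and complete intersections}
\label{computations}

We now compute the invariant of the previous section. Let $X$ and $Y$ be as in Theorem \ref{optimal}. Put
$$
\sigma_c(Y)=\max_y\bigl(\epsilon(y)+c-\dim\O_{Y,y}\bigr),
$$
where $y$ runs through the singular points of $Y$ of codimension $\leq c$. If there are none, put $\sigma_c(Y)=0$.
By Lemma \ref{jacobian} over the perfect field $L$, the fiber of $\shT^1_Y$ at a point $y$ of codimension $\leq c$ has dimension $\epsilon(y)$.
Part (i) below is the usual estimate of Forster--Swan type, compare \cite{Swan}.

\begin{proposition}
\label{values}
In the above situation, the following holds:
\begin{enumerate}
\item We have $\delta_c(Y)\leq\sigma_c(Y)$.
\item Equality holds if $Y$ is a complete intersection in projective space.
\item If $X$ is regular, then $\O(1)$ is globally generated on $\PP(\shT^1_Y)$, and $\delta_n(Y)-1$ is the dimension of the image of the resulting morphism.
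\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $V\subset Y$ be a $c$-large open set on which $\shT^1_Y$ is generated by finitely many sections.
After removing the images of some components of $\PP(\shT^1_Y|_V)$ from $V$, we may assume that the generic point of
each component $\Pi$ lies over a point $y$ of codimension $\leq c$. Then
$$
\dim(\Pi)\leq n-\dim\O_{Y,y}+\epsilon(y)-1<n-c+\sigma_c(Y).
$$
As in the first case in the proof of Lemma \ref{general sections}, it follows that $\sigma_c(Y)$ general sections generate on a $c$-large open set.

(ii) Here $\shT^1_Y$ is a quotient of the normal sheaf, which is a sum of ample invertible sheaves. So $\O(1)$ is ample on $\PP(\shT^1_Y)$.
Suppose that $s$ sections generate $\shT^1_Y$ on a $c$-large set $V$, and let $y$ be a singular point of codimension $a\leq c$.
Intersecting the closure of $y$ with $n-c$ general hyperplanes gives a projective scheme $Z\subset V$ of dimension $c-a$.
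By semicontinuity, $\PP(\shT^1_Y|_Z)$ has dimension at least $c-a+\epsilon(y)-1$.
It carries $s$ sections of an ample invertible sheaf without common zero. Hence $s\geq c-a+\epsilon(y)$.

(iii) Global generation follows from Lemma \ref{jacobian}. Let $d$ be the dimension of the image.
On the proper scheme $\PP(\shT^1_Y)$, every base-point-free subsystem of $|\O(1)|$ has an image of dimension $d$.
So fewer than $d+1$ sections cannot generate $\shT^1_Y$, whereas $d+1$ general sections do.
\end{proof}

\begin{corollary}
\label{normal case}
Let $X$ be a proper normal $K$-scheme with $K=H^0(X,\O_X)$ that is geometrically nonreduced.
Let $e'$ be the largest embedding codimension of $X\otimes_K\bar K$ at a point of codimension one.
Then the least degree of imperfection of an extension $K\subset K'$ for which $X\otimes_KK'$ is normal equals $\max(e+1,e')$.
\end{corollary}

\begin{proof}
Since $(S_2)$ is preserved by field extensions, Theorem \ref{optimal} shows that the least degree is $\delta_1(Y)$.
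We have $e'\leq\delta_1(Y)\leq\sigma_1(Y)=\max(e+1,e')$.
Corollary \ref{degree i bound} with $i=0$, applied over a field $K'$ realizing the minimum, gives $e<\delta_1(Y)$.
\end{proof}

\begin{corollary}
\label{intersection bound}
Let $X\subset\PP^N_K$ be a geometrically nonreduced integral complete intersection of dimension $n$ satisfying $(R_c)$, where $0\leq c\leq n$.
Then $e+c\leq\pdeg(K)$.
\end{corollary}

\begin{proof}
A generic point of $Y$ contributes $e+c$ to $\sigma_c(Y)=\delta_c(Y)\leq\pdeg(K)$.
\end{proof}

Intersections of Fermat hypersurfaces show that this corollary and Theorem A (i) are sharp.

\begin{theorem}
\label{sharpness}
Let $n,e\geq 1$ and $b\geq n+e$ be integers, and let $q_1,\ldots,q_e>1$ be powers of $p$.
Then there is a function field $K$ of transcendence degree $b$ over an algebraically closed field, and
a regular complete intersection $X\subset\PP_K^{n+e}$ of dimension $n$, with the following properties:
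\begin{enumerate}
\item The geometric generic embedding dimension is $e$, and $\mu=q_1\cdots q_e$.
\item The map $\Omega^i_K\ra H^0(X,\Omega^i_X)$ is surjective for all $i<n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $N=n+e$. Start with a rational function field over $k$ in at least $b$ variables, among them $\lambda_{a\nu}$ for $1\leq a\leq e$ and $0\leq\nu\leq N$.
Consider the subscheme of $\PP^N$ defined by
$$
\lambda_{a0}U_0^{q_a}+\ldots+\lambda_{aN}U_N^{q_a}=0,\qquad 1\leq a\leq e.
$$
Its base change $Y$ to the algebraic closure is defined by $\ell_1^{q_1}=\ldots=\ell_e^{q_e}=0$, for linearly independent linear forms $\ell_a$.
So $Y$ has the invariants stated in (i), and $\epsilon(y)=e$ at every point.
On the open set $U_\nu\neq 0$, the derivations $\partial/\partial\lambda_{a\nu}$ generate $\shT^1$. By Lemma \ref{jacobian}, our scheme is regular.
Proposition \ref{values} gives $\delta_n(Y)=n+e$. By Corollary \ref{function fields}, some base change $X$ to a function field $K$ of transcendence degree $b$ is still regular.

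It remains to check (ii). Write $\PP=\PP^N_K$. We have $\Omega^1_\PP=(\Omega^1_K\otimes\O_\PP)\oplus\Omega^1_{\PP/K}$.
So Bott's formula gives $H^0(\PP,\Omega^a_\PP)=\Omega^a_K$, and $H^l(\PP,\Omega^a_\PP(-m))=0$ for $m>0$ and $l<N$.
Using the Koszul resolution of $\O_X$, which has length $e$, we see that $\Omega^a_K\ra H^0(X,\Omega^a_\PP|_X)$ is surjective and that
\begin{equation}
\label{vanishing}
H^l(X,\Omega^a_\PP(-m)|_X)=0\qquad\text{for $m>0$ and $l<n$}.
\end{equation}
Since $X$ is regular, $0\ra\shC\ra\Omega^1_\PP|_X\ra\Omega^1_X\ra 0$ is an exact sequence of locally free sheaves,
where $\shC=\bigoplus_a\O_X(-q_a)$. It yields the resolution by divided powers
$$
0\ra\Gamma^i\shC\ra\ldots\ra\shC\otimes\Omega^{i-1}_\PP|_X\ra\Omega^i_\PP|_X\ra\Omega^i_X\ra 0.
$$
For $1\leq l\leq i<n$, the group $H^l(X,\Gamma^l\shC\otimes\Omega_\PP^{i-l}|_X)$ vanishes by (\ref{vanishing}).
Hence $H^0(X,\Omega^i_\PP|_X)\ra H^0(X,\Omega^i_X)$ is surjective.
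\end{proof}

Taking $n=i+1$ and spreading out, we realize every triple $(i,e,b)$ with $0<e<b-i$ by a fibration with smooth total space.

\section{Picard number one}
\label{picard number one}

In this last section we combine Theorem \ref{many forms} with the following result of Deligne and Illusie (\cite{Deligne; Illusie}, Theorem 2.1).
If $X$ is a smooth $k$-scheme that lifts to $W_2(k)$, then
\begin{equation}
\label{decomposition}
\tau_{<p}\Fr_*\Omega^\bullet_X\simeq\bigoplus_{a<p}\Omega^a_X[-a]
\end{equation}
in the derived category of $\O_X$-modules. Since $k$ is perfect, we may take the absolute Frobenius for $\Fr$.
The vanishing argument below is that of Raynaud (loc.\ cit., Corollary 2.8), applied on the generic fiber.

\begin{proof}[Proof of Theorem C]
Write $Z=X_\eta$ and $j=\dim(B)-e$. The rational multiples of the form $\theta$ from Section \ref{forms} define a saturated subsheaf
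$\shM\subset\Omega^j_Z$ of rank one, which is invertible because $Z$ is regular.
By Theorem \ref{many forms}, the space $H^0(Z,\shM)=D^j(Z)$ has dimension at least $p^e>1$.
As $h^0(\O_Z)=1$ and the Picard number is one, $\shM$ is ample. By construction, $H^0(Z,\Omega^j_Z\otimes\shM^{-1})\neq 0$.

Suppose that $j<\min(n,p)$. For an invertible sheaf $\shL$ on $Z$, put
$$
H(\shL)=\bigoplus_{a+l=j}H^l(Z,\Omega^a_Z\otimes\shL).
$$
Localizing (\ref{decomposition}) and using $j<p$, we identify $H(\shL)$ with the $j$-th hypercohomology group of $\Fr_*\Omega_Z^\bullet\otimes\shL$.
The terms of this complex are $\Fr_*(\Omega^a_Z\otimes\shL^p)$. So $H(\shL^p)=0$ implies $H(\shL)=0$.
Since $j<n$, Serre duality and Serre vanishing give $H(\shM^{-p^m})=0$ for large $m$.
Descending on $m$, we get $H(\shM^{-1})=0$, a contradiction.
\end{proof}

For $n\leq p$ the bound is attained by the first projection of the hypersurface $\sum S_\nu U_\nu^p=0$ in $\PP^{n+1}\times\PP^{n+1}$.
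To see that the lifting is needed, we use a variety of unseparated flags in the sense of Haboush and Lauritzen \cite{Haboush; Lauritzen}; see also \cite{Totaro}.

\begin{proposition}
\label{flags}
For each $b\geq\max(p,3)$ there is a fibration $X\ra\PP^b$, with $X$ smooth and projective, whose
generic fiber has Picard number one, antiample dualizing sheaf, and $n=e=b-1$.
\end{proposition}

\begin{proof}
Let $G$ be the Grassmannian of lines in $\PP^b$, and $\Phi:G\ra G$ its $k$-linear Frobenius.
Let $X\subset G\times\PP^b$ be the pullback of the universal line along $\Phi$.
This is a $\PP^1$-bundle over $G$, hence smooth with Picard group of rank two.

The lines through a geometric point of $\PP^b$ form a subscheme $\PP^{b-1}\subset G$ of codimension $b-1$.
It is the zero scheme of a section of the universal quotient bundle.
The corresponding fiber of $X\ra\PP^b$ is its preimage under $\Phi$. Thus the fiber is irreducible with $n=e=b-1$.
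By adjunction its dualizing sheaf is the restriction of $\O_G(p-b-1)$, which is antiample.

In the Stein factorization $X\ra B'\ra\PP^b$, the second map is bijective.
Every line in $\PP^b$ is the isomorphic image of a fiber of $X\ra G$.
So $B'\ra\PP^b$ is surjective on tangent spaces, hence separable, and therefore an isomorphism.
Finally, the Picard group of $X$ surjects onto that of the generic fiber, and the pullback of $\O_{\PP^b}(1)$ is a nonzero element of the kernel.
Hence the generic fiber has Picard number one.
\end{proof}

\end{document}
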